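\documentclass{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Rarefaction Waves, Stationary Shocks and Traveling Fronts\\ in a Discrete Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sprenger et al.\ classified the Riemann problem for the lattice $2\dot u_n+u_{n+1}^2-u_{n-1}^2=0$ by simulation and formal asymptotics. We prove parts of that classification and address questions it left open. (i) For $0<u_+/2\le u_-<u_+$, the solution is global and stays within a bounded $\ell^2$ distance of the rarefaction wave. (ii) The periodic-to-equilibrium fronts conjectured to lead a traveling dispersive shock wave exist when the level ahead is negative and small relative to the speed, as do periodic-to-periodic fronts. No supersonic front runs into a nonnegative level. (iii) A conserved staggered mass fixes the height of a stationary shock. Under an explicit modulation hypothesis, it yields the empirical value $(u_+-u_-)/2$ and its dependence on microscopic details. (iv) With no such hypothesis, changing the data at one site is shown to produce a continuum of distinct hydrodynamic limits.
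\end{abstract}

\maketitle

\section{Introduction}

The inviscid Burgers' equation
\begin{equation}\label{burgers}
u_t+(u^2)_x=0
\end{equation}
has many weak solutions with given step data, and what is observed depends on the small-scale mechanism added to it. Viscosity selects a Lax shock or a rarefaction wave (RW). Korteweg--de Vries dispersion keeps the RW but replaces the shock by an expanding wavetrain, the dispersive shock wave (DSW) \cite{EH}. This paper concerns a third mechanism, the centered discretization
\begin{equation}\label{lattice}
\dot u_n+\tfrac12\left(u_{n+1}^2-u_{n-1}^2\right)=0,\qquad n\in\Z,
\end{equation}
with the data
\begin{equation}\label{step}
u_n(0)=\begin{cases}u_-&n<0,\\ \eta&n=0,\\ u_+&n>0.\end{cases}
\end{equation}
We call the case $\eta=u_-$ the \textit{standard step}.

Turner and Rosales \cite{TR} studied period-two (binary) oscillations in \eqref{lattice} and related them to blow up. Herrmann \cite{H12} proved the existence of periodic waves for monotone flux functions. Lattices of the same form describe coupled phase oscillators, where solitary waves were computed in \cite{PR,AP}. Sprenger, Chong, Okyere, Herrmann, Kevrekidis and Hoefer \cite{S} then mapped out the Riemann problem. Besides RWs, DSWs and blow up, they found a stationary shock (SS) between a DSW and a RW, a traveling DSW (TDSW) led by a sharp front, and a time-periodic unsteady shock (US). Their classification rests on simulation and formal approximation, as does later work on related lattices \cite{Yang}. Rigorous long-time results are available for the integrable Toda lattice \cite{VDO,DKKZ}, but we know of none for \eqref{lattice}, \eqref{step}.

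Three questions are explicitly left open in \cite{S}. They ask why the SS has the levels $\pm(u_+-u_-)/2$, how $\eta$ determines the macroscopic solution, and whether the heteroclinic traveling waves seen in the simulations exist. Our results are as follows.
\begin{enumerate}
\item RWs were observed for $0.18<u_-/u_+<1$ with $u_+>0$. We prove global existence and convergence to the RW, uniformly in time, for $1/2\le u_-/u_+<1$ (Theorem~\ref{thm:RW}).
\item DSWs were observed to turn into TDSWs as $u_+$ decreases through zero. We prove that the traveling wave equation changes character at exactly this value. For $u_+\ge0$ it has no supersonic fronts (Theorem~\ref{thm:nofront}). For small negative $u_+$ it has infinitely many periodic-to-equilibrium and periodic-to-periodic fronts (Theorem~\ref{thm:front}).
\item The SS levels are $\pm|\tfrac12(u_++u_-)-\eta|$, provided that the rest of the solution consists of modulated traveling waves (Theorem~\ref{thm:SS}). This is our only conditional result.
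\item For $u_\pm=\pm1$ and $3/5\le|\eta|<1$, the solution converges to two RWs separated by a SS with levels $\pm|\eta|$ (Theorem~\ref{thm:nonuni}).
\end{enumerate}

Several of the methods have classical sources. The RW estimates use the relative entropy method \cite{Daf,DiP}, with a smooth Burgers solution as reference as in \cite{MN}. The fronts are built from chains of solitary waves with oscillating tails. This is Devaney's saddle-focus mechanism \cite{Dev}, implemented in the spirit of Lin's method \cite{Lin,HV}. The main task is to prove, for a wave with no explicit formula, the nondegeneracy conditions that such constructions require. Related fronts are known for higher order continuum equations \cite{SH,SBS,BLRS}, and for chains with piecewise quadratic or nearly piecewise quadratic potentials \cite{TV,HMSZ}.

Section~\ref{sec:model} derives two identities for the lattice. Section~\ref{sec:whitham} introduces traveling waves and their modulations. Section~\ref{sec:class} treats the solution families in turn, section~\ref{sec:nonuni} proves non-uniqueness, and section~\ref{sec:concl} lists what remains open.

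\section{Model Equations}\label{sec:model}

Write $Df_n=\frac12(f_{n+1}-f_{n-1})$, so that \eqref{lattice} reads $\dot u+D(u^2)=0$. We always assume that $u_n(0)=u_\pm$ for large $\pm n$. Then $u(t)-u(0)$ solves a locally Lipschitz ODE in $\ell^2$, and the unique solution continues for as long as its norm stays bounded. The equation is invariant under $u(t)\mapsto b\,u(bt)$.

The even and odd sublattices conserve mass separately, which is the origin of the two binary modulation equations in \cite{TR}. For step-like data, we express the difference of the two masses by the \textit{staggered mass}
\begin{equation}\label{S}
S(u)=\frac12\sum_n(-1)^n(u_{n+1}-u_n).
\end{equation}

\begin{lemma}\label{lem:S}
A bounded solution of \eqref{lattice} satisfies $\sum_ne^{|n|}|u_{n+1}(t)-u_n(t)|\le Ce^{Ct}$, and $S(u(t))$ is constant.
\end{lemma}

\begin{proof}
The differences $d_n=u_{n+1}-u_n$ solve the linear equation $\dot d=-Dg$ with $g_n=(u_{n+1}+u_n)d_n$. Its generator is uniformly bounded on $\ell^\infty$ and on $\ell^1$ with weight $e^{|n|}$, and $d(0)$ has finite support. This gives the bound. Summation by parts and $D(-1)^n=0$ give the conservation law.
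\end{proof}

The second identity compares $u$ with a positive reference $\bar u_n(t)$ that increases with $n$. Set
\[
v=u-\bar u,\qquad q=u^2-\bar u^2,\qquad G=D(\bar u^2)>0,\qquad R=\dot{\bar u}+G.
\]
The relative energy density is
\begin{equation}\label{e}
e_n=\tfrac13u_n^3-\tfrac13\bar u_n^3-\bar u_n^2v_n=\tfrac13v_n^2(u_n+2\bar u_n).
\end{equation}

\begin{lemma}\label{lem:rel}
At every site where \eqref{lattice} holds,
\begin{equation}\label{rel}
\dot e_n+\tfrac12(q_nq_{n+1}-q_{n-1}q_n)=-G_nv_n^2-2\bar u_nv_nR_n\le\frac{\bar u_n^2R_n^2}{G_n}.
\end{equation}
\end{lemma}

\begin{proof}
Insert $\dot u=-Dq-G$ and $\dot{\bar u}=R-G$ into $\dot e=q\dot u-2\bar uv\dot{\bar u}$. Then use $q-2\bar uv=v^2$ and maximize over $v_n$.
\end{proof}

\section{Whitham Theory}\label{sec:whitham}

\subsection{Traveling waves}

Let $Af(x)=\frac12\int_{x-1}^{x+1}f(y)\,dy$. For $c>0$, the ansatz $u_n(t)=u_++c\,v(n-ct)$ solves \eqref{lattice} if
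\begin{equation}\label{TW}
v=A(v^2-\eps v),\qquad \eps=-2u_+/c.
\end{equation}
Conversely, every traveling wave of speed $c$ with $v(+\infty)=0$ satisfies \eqref{TW}. Bounded solutions of \eqref{TW} are smooth.

For a continuous function $p$, define
\begin{equation}\label{H}
\cH(x)=\frac12\int_{x-1}^xp(y)p(y+1)\,dy-\frac{v(x)^3}3+\frac{\eps v(x)^2}2.
\end{equation}
If $v=Ap$, the derivative of the first term is $pv'$. Therefore
\begin{equation}\label{Hprime}
v=Ap\quad\Longrightarrow\quad\cH'=(p-v^2+\eps v)\,v'.
\end{equation}
In particular, $\cH$ with $p=v^2-\eps v$ is a first integral of \eqref{TW}. Following \cite{SH}, a traveling front between two periodic or constant states is regarded as an admissible shock of the Whitham equations.

\subsection{Modulated traveling waves}

We need a precise form of the modulation hypothesis. The operator
\[
(\cD_sy)_n(t)=y_{n+1}(t+s)-y_n(t)
\]
annihilates traveling waves of speed $1/s$. For large $T$, consider the windows
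\[
Q=\big\{(n,t):|n-i\sqrt T|\le2\sqrt T,\ |t-j\sqrt T|\le2\sqrt T\big\},\qquad i,j\in\Z,\quad \tfrac12\sqrt T\le j\le3\sqrt T.
\]
The norm of $L^1(Q)$ sums over $n$ and integrates over $t$.

\begin{definition}
A bounded function $y_n(t)$ is a \emph{traveling pattern} if there are $N$ and $s_*$ with the following property. To each window one can assign $\cP_Q=\cD_{s_1}\cdots\cD_{s_N}$, with $|s_l|\le s_*$ depending on $Q$, such that
\begin{equation}\label{pattern}
\sum_Q\|\cP_Qy\|_{L^1(Q)}=o(T)\qquad\text{as }T\to\infty.
\end{equation}
\end{definition}

The $\cD_s$ commute and are bounded, so the class contains all finite sums of the following functions.
\begin{enumerate}
\item Traveling waves of nonzero speed $c$. Use $\cD_{1/c}$.
\item Profiles $U(n/t)$ that are continuous, piecewise smooth and constant for large $\pm n/t$. Use $\cD_0^2$.
\item Wavetrains $\Psi(n/t,\,t\vartheta(n/t))$, where $\Psi$ and $\vartheta$ are smooth, $\Psi$ is compactly supported in its first argument and periodic in its second, and the local frequency does not vanish on the support. Use $\cD_s^3$, with $1/s$ the phase speed at the center of $Q$. Then $\cD_s^3\Psi=O(T^{-3/2})$, and the sum in \eqref{pattern} is $O(T^{1/2})$.
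\item Remainders that tend to zero in $\ell^1$.
\end{enumerate}
The definition is designed to exclude binary oscillations, whose phase speed is zero.

\begin{lemma}\label{lem:pattern}
Let $y$ be a traveling pattern with $\sum_ne^{|n|}|y_{n+1}-y_n|\le Ce^{Ct}$. If $S(y(t))$ is constant, then it is zero.
\end{lemma}

\begin{proof}
Let $\langle f,g\rangle=\sum_n\int f_ng_n\,dt$, and choose $\psi\in C_c^\infty(1,2)$ with integral one. Then
\[
2T\,S(y)=\big\langle(-1)^n\psi(t/T),\cD_0y\big\rangle.
\]
A smooth partition of unity gives $\psi(t/T)=\sum_Q\zeta_Q$. Here $\zeta_Q$ is supported in the concentric window of half the size of $Q$, and its derivatives of order $l$ are $O(T^{-l/2})$. By the exponential bound, the windows with $|n|>C'T$ contribute $o(1)$ for a suitable $C'$. There remain $O(T)$ windows, each of measure $O(T)$.

The adjoint $\cD_s^*$ is a backward difference, and
\[
\cD_s^*\big[(-1)^n\zeta\big]=-(-1)^n(2+\cD_s^*)\zeta.
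\]
Hence the contribution of $Q$ is $\langle(-1)^n\zeta,y\rangle$, where $\zeta=-(2+\cD_0^*)\zeta_Q$ obeys the same derivative bounds as $\zeta_Q$. The operator $B_s=-\frac12\sum_{l=0}^3(-\cD_s^*/2)^l$ satisfies $-(2+\cD_s^*)B_s=1-(\cD_s^*/2)^4$. Consequently
\[
\cP_Q^*\big[(-1)^nB_{s_1}\cdots B_{s_N}\zeta\big]=(-1)^n\zeta+O(T^{-2}).
\]
The function in brackets is uniformly bounded, and for large $T$ all terms are supported in $Q$. So $Q$ contributes at most $C\|\cP_Qy\|_{L^1(Q)}+C/T$. Summing gives $T\,S(y)=o(T)$.
\end{proof}

\section{Classification of Solutions}\label{sec:class}

\subsection{Rarefaction waves (RWs)}

For $0<u_-<u_+$, the RW of \eqref{burgers} is $U(x/t)$ with $U(\xi)=\min\{u_+,\max\{u_-,\xi/2\}\}$.

\begin{theorem}\label{thm:RW}
For the standard step with $0<u_+/2\le u_-<u_+$, the solution is global and
\begin{equation}\label{RWbound}
\sup_{t>0}\sum_n|u_n(t)-U(n/t)|^2<\infty.
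\end{equation}
For arbitrary $0<u_-<u_+$, the same conclusion holds unless $\inf_{n,t}u_n(t)\le-2u_-$.
\end{theorem}

Thus $u_{\lfloor NX\rfloor}(NT)-U(X/T)$ is $O(N^{-1/2})$ in $L^2(dX)$ as $N\to\infty$, uniformly for $T>0$. The second statement shows that the RW can fail, as it is reported to in \cite{S} for $u_-<0.18u_+$, only through a large change of sign.

Scale so that $u_+=1$ and $u_-=a$, and put $h=(1-a)/2$. Define a smooth increasing solution $V(x,t)$ of \eqref{burgers} by
\begin{equation}\label{V}
V=1-h+hs,\qquad x=2tV+Y(s),\qquad Y(s)=\frac{2s}{\sqrt{1-s^2}},\qquad -1<s<1.
\end{equation}
Our reference is $\bar u_n(t)=V(n-\frac12,t)$. Its tails are $O(n^{-2})$, so $u-\bar u$ is continuously differentiable with values in $\ell^2$.

\begin{lemma}\label{lem:ref}
The reference satisfies $\sum_n|\bar u_n(t)-U(n/t)|\le8h$ and
\begin{equation}\label{B}
\int_0^\infty\sum_n\frac{\bar u_n^2R_n^2}{G_n}\,dt\le B:=\frac\pi{64}\left(\frac{99}{112}(1-h)+\frac{81h^2}{128a}\right).
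\end{equation}
If $a\ge1/2$, then $B\le99\pi/7168<0.044$.
\end{lemma}

\begin{proof}
The area between the graphs of $V(\cdot,t)$ and $U(\cdot/t)$ is $h\int|Y|\,ds=4h$. Sampling each of these monotone functions adds at most $2h$. This proves the first bound.

Let $P=V^2$ and $x_n=n-\frac12$. Taylor's formula gives
\[
G_n=\frac12\int_{-1}^1P_x(x_n+y)\,dy,\qquad R_n=\frac14\int_{-1}^1(1-|y|)^2P_{xxx}(x_n+y)\,dy.
\]
By the Cauchy--Schwarz inequality, $\bar u_n\le1$ and $\sum_n(1-|x-x_n|)_+^4\le1$,
\begin{equation}\label{CS}
\sum_n\frac{\bar u_n^2R_n^2}{G_n}\le\frac18\int_\R\frac{P_{xxx}^2}{P_x}\,dx.
\end{equation}
Put $J=\partial x/\partial s=2ht+Y'$ and $Z=Y'''+3hY''/V$. Then
\[
P_x=\frac{2hV}J,\qquad P_{xxx}=\frac{2hV}{J^5}\left(3Y''^2-JZ\right),\qquad dx\,dt=\frac J{2h}\,ds\,dJ.
\]
Integration over $J\in(Y',\infty)$ yields
\[
\int_0^\infty\!\!\int_\R\frac{P_{xxx}^2}{P_x}\,dx\,dt=\int_{-1}^1V\left(\frac{9Y''^4}{7Y'^7}-\frac{Y''^2Z}{Y'^6}+\frac{Z^2}{5Y'^5}\right)ds.
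\]
With $\rho=\sqrt{1-s^2}$ we have $Y'=2\rho^{-3}$, $Y''=6s\rho^{-5}$ and $Z=2\rho^{-7}(3+12s^2+9hs\rho^2/V)$. The last integrand therefore equals
\[
\frac\rho8\left[V\Big(\frac{873}{35}s^4-\frac{63}5s^2+\frac95\Big)+9hs\rho^2\Big(\frac65-\frac{21}5s^2\Big)+\frac{81h^2s^2\rho^4}{5V}\right].
\]
Terms odd in $s$ integrate to zero. The integrals of $\rho$, $s^2\rho$, $s^4\rho$ and $s^2\rho^5$ are $\pi/2$, $\pi/8$, $\pi/16$ and $5\pi/128$. Together with $V\ge a$ and \eqref{CS}, this gives \eqref{B}. For $a\ge1/2$, use $h/a\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RW}]
Let $E=\sum_ne_n$. At $t=0$ we have $s(x)=x/\sqrt{4+x^2}$. For $n\ge1$, the sites $n$ and $1-n$ together contribute $2(1-h)h^2(1-s(x_n))^2$. Since $(1-s)^2$ is convex for $x>0$,
\begin{equation}\label{E0}
E(0)\le2(1-h)h^2\int_0^\infty(1-s)^2dx=2(4-\pi)(1-h)h^2.
\end{equation}
Lemmas~\ref{lem:rel} and \ref{lem:ref} give $E(t)\le E(0)+B$ on the whole interval of existence.

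Suppose that $\inf_{n,t}u_n(t)=-2a+\sigma$ with $\sigma>0$. Then $e_n\ge\sigma v_n^2/3$ by \eqref{e}, so $\|v(t)\|_{\ell^2}$ is uniformly bounded. The solution is therefore global, and Lemma~\ref{lem:ref} gives \eqref{RWbound}.

Now let $a\ge1/2$, so that $h\le1/4$ and
\[
E(t)<0.081+0.044<\tfrac16\le\tfrac43a^3.
\]
Initially $u_n+\bar u_n>0$ for all $n$, and this quantity tends to $2a$ and $2$ as $n\to\mp\infty$. If it ever vanishes, consider the first time at which it does. At that time all $e_n$ are nonnegative, and one of them equals $\frac43\bar u_n^3\ge\frac43a^3$. This is impossible. Hence $e_n\ge av_n^2/3$ throughout, and we conclude as before.
\end{proof}

\subsection{Dispersive shock waves (DSWs)}

For $u_+\ge0$, linear waves on the level $u_+$ have speed at most $2u_+$. The next result shows that the only faster wave that can run into this level is a solitary wave, like the one at the leading edge of a DSW. Nothing but boundedness is assumed behind the wave.

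\begin{theorem}\label{thm:nofront}
Let $0\le2u_+<c$. Every bounded nonconstant traveling wave of speed $c$ that tends to $u_+$ as $x\to+\infty$ is symmetric about a point. In particular, it also tends to $u_+$ as $x\to-\infty$.
\end{theorem}

\begin{proof}
We use moving planes in integral form \cite{CLO}. Here $-1<\eps\le0$, and \eqref{TW} gives $\inf v\ge|\eps|\inf v$. So $v\ge0$. A zero at $x$ forces $v=0$ on $[x-1,x+1]$, hence everywhere. Thus $v>0$.

The function $z_r(x)=v(r+x)-v(r-x)$ is odd, so for $x\ge0$
\begin{equation}\label{planes}
z_r(x)=\frac12\int_{|x-1|}^{x+1}g_rz_r\,dy,\qquad g_r(y)=v(r+y)+v(r-y)+|\eps|>0.
\end{equation}
Choose $x_*$ and $\theta<1$ with $2v+|\eps|\le\theta$ on $[x_*,\infty)$. If $z_r(y)>0$ and $r+y\ge x_*$, then $g_r(y)\le\theta$. Let $Z_r=\sup_{x\ge0}z_r(x)\ge0$ and $\Omega_r=\{0<y<x_*-r:z_r(y)>0\}$. Then
\[
Z_r\le(\theta+C|\Omega_r|)Z_r.
\]
So $Z_r=0$ whenever $|\Omega_r|$ is small, and in particular for $r\ge x_*$.

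Let $r_0$ be the infimum of all $r$ such that $Z_{r'}=0$ for every $r'\ge r$. If $r_0=-\infty$, then $v$ is nonincreasing, with $v(-\infty)=1+\eps$. The first integral \eqref{H} then has the limits $(1+\eps)^3/6$ and $0$, a contradiction.

So $r_0$ is finite and $z_{r_0}\le0$ on $(0,\infty)$. If this inequality were strict everywhere, $|\Omega_r|$ would tend to zero as $r\to r_0$, contradicting the definition of $r_0$. Hence $z_{r_0}$ has a positive zero. Repeated use of \eqref{planes} spreads this zero to the whole half line.
\end{proof}

\subsection{Dispersive shock wave + stationary shock + rarefaction (DSW+SS+RW)}

The sequence $\mu\sgn(n-m-\frac12)$ is an equilibrium for every $\mu\in\R$ and $m\in\Z$. The jump conditions for mass and energy therefore leave $\mu$ undetermined. The staggered mass supplies the missing condition.

\begin{theorem}\label{thm:SS}
Let $u$ be a bounded global solution. If $u_n(t)-\mu\sgn(n-m-\frac12)$ is a traveling pattern, then $(-1)^m\mu=S(u(0))$. For the data \eqref{step} this reads
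\begin{equation}\label{selection}
(-1)^m\mu=\tfrac12(u_++u_-)-\eta.
\end{equation}
\end{theorem}

\begin{proof}
The equilibrium has staggered mass $(-1)^m\mu$. By Lemma~\ref{lem:S}, the difference has the constant staggered mass $S(u(0))-(-1)^m\mu$. This vanishes by Lemma~\ref{lem:pattern}.
\end{proof}

For the standard step with $u_-<u_+$ and $\mu>0$, we obtain that $m$ is even and
\[
\mu=\tfrac12(u_+-u_-).
\]
This is the empirical formula of \cite{S}. No smallness is needed, and nothing about the DSW enters except that it is a modulated traveling wave. We stress that we have not verified this hypothesis for the solution of the Riemann problem.

A formal argument indicates why the hypothesis is natural here. Binary oscillations on a level $\bar u$ have group velocity $-2\bar u$. When $u_-<0<u_+$, they move toward the shock from both sides, so the staggered mass cannot escape. When both levels are positive, it leaves to the left. Indeed, the Airy wave packet found behind the RW in \cite{S} has staggered mass $\frac12(u_+-u_-)\int_\R\mathrm{Ai}=\frac12(u_+-u_-)$, which is the entire initial amount.

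\subsection{Traveling dispersive shock wave (TDSW)}

We now turn to $u_+<0$, that is, $\eps>0$ in \eqref{TW}.

\begin{theorem}\label{thm:front}
There is $\eps_0>0$ such that the following holds whenever $0<-2u_+<\eps_0c$. Equation \eqref{lattice} has nonconstant periodic traveling waves $\varphi_k$ of speed $c$, for all large integers $k$. Their periods are $L_0+k\pi/\beta+o(1)$, where $L_0$ and $\beta>0$ depend only on $u_+/c$. For each such $k$ there are
\begin{enumerate}
\item[(a)] a traveling wave of speed $c$ that tends to a translate of $\varphi_k$ as $x\to-\infty$ and to $u_+$ as $x\to+\infty$;
\item[(b)] a traveling wave of speed $c$ that tends to a translate of $\varphi_k$ as $x\to-\infty$ and to a translate of $\varphi_{k+1}$ as $x\to+\infty$.
\end{enumerate}
All of these limits are approached exponentially.
\end{theorem}

The proof has three parts. We first study the solitary wave at $\eps=0$, then show that its tails oscillate for $\eps>0$, and finally join infinitely many copies of it.

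\subsubsection{The solitary wave on the zero background}

The existence argument below follows the treatment of Hertzian chains in \cite{SK}, and the decay argument is that of \cite{EP}. Albert and Levandosky \cite{AL} proved nondegeneracy for totally positive kernels whose Fourier transform is positive. The symbol $\sin k/k$ of $A$ changes sign, so we give a direct argument of the same kind. It also yields log-concavity, which we need later.

\begin{lemma}\label{lem:w}
The equation $w=Aw^2$ has a smooth, positive, even solution that decays faster than any exponential and has the following properties.
\begin{enumerate}
\item[(a)] The function $\kappa=-w'/w$ is strictly increasing, and $\kappa(x+1)\ge2\kappa(x)$.
\item[(b)] Every bounded solution of $z=2A(wz)$ is a multiple of $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A$ maps $L^{3/2}$ boundedly into $L^3$. Let $K>0$ be the supremum of $\int fAf$ over the unit ball of $L^{3/2}$. By the Riesz rearrangement inequality, there is a maximizing sequence of nonnegative even functions $f_j$ that are nonincreasing for $x>0$. They satisfy $f_j\le|2x|^{-2/3}$. Pass to a weak limit $f$. Then $Af_j\to Af$ pointwise, dominated by $C(1+|x|)^{-2/3}$, and hence in $L^3$. So $f$ is a maximizer and $Af=Kf^{1/2}$.

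The function $w=f^{1/2}/K$ solves $w=Aw^2$. It is smooth, and it is positive because zeros spread. For $x\ge0$ it is nonincreasing, so $w(x+1)\le w(x)^2$, which gives the decay.

Define $\cM g=A(w^2g)/w$. This is the average of $g$ over $[x-1,x+1]$ with weight $w^2$, and it is symmetric with respect to $w^3dx$. Differentiation gives
\begin{equation}\label{Mprime}
2w(x)\,(\cM g)'(x)=w(x+1)^2\big[g(x+1)-\cM g(x)\big]+w(x-1)^2\big[\cM g(x)-g(x-1)\big].
\end{equation}
Hence $\cM$ preserves nondecreasing functions. For such a function, $(\cM g)'(x)=0$ only if $g$ is constant on $[x-1,x+1]$.

Let $z$ be an even or odd bounded solution of $z=2A(wz)$, and put $g=z/w$. Then $g=2\cM g$. In particular $\kappa=2\cM\kappa$. We claim that either $g\equiv0$ or $g'$ has no zeros.

Set $F(x)=\int_0^x|g'|$, which is odd. Since $z$ and $z'$ are bounded, $|F(x)|\le C|x|/w(x)^2$. The functions $F\pm g$ are nondecreasing, hence so are $2\cM F\pm g$. This means $(2\cM F)'\ge|g'|=F'$, so $2\cM F-F$ is odd and nondecreasing. The bound on $F$ justifies
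\[
\int(2\cM F-F)\,\kappa\,w^3dx=\int F\,(2\cM\kappa-\kappa)\,w^3dx=0.
\]
Now $\kappa$ is odd, nonnegative for $x>0$, and positive at arbitrarily large $x$. It follows that $F=2\cM F$. By \eqref{Mprime}, a zero of $F'$ at $x$ spreads to $[x-1,x+1]$, and thus to $\R$. In that case $g$ is constant, and $g=2\cM g$ gives $g\equiv0$. This proves the claim.

Taking $g=\kappa$ gives $\kappa'>0$. Then $\kappa(x+1)=2\cM\kappa(x+1)\ge2\kappa(x)$, which proves (a). For (b), split $z$ into even and odd parts. The even part has $g'(0)=0$, so it vanishes. From the odd part we can subtract a multiple of $w'$ to achieve $g'(0)=0$, so the difference vanishes.
\end{proof}

Let $\cY$ be the space of continuous functions with finite norm $\sup e^{|x|}|z(x)|$, and let $\cX=\{z:z,z'\in\cY\}$. The map $A:\cY\to\cX$ is bounded, and multiplication by $w$ is compact from $\cX$ to $\cY$. So $z\mapsto z-2A(wz)$ is Fredholm of index zero on $\cX$, with kernel $\R w'$. It is therefore invertible on even functions. For small $\eps$, the implicit function theorem gives an even solution $W$ of \eqref{TW} with $\|W-w\|_\cX\le C\eps$.

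Fix $\phi\in C_c^\infty(-1,1)$ with $\int\phi w'=1$, and let $\cX_\phi=\{z\in\cX:\int\phi z=0\}$. The range of $z\mapsto z-2A(wz)$ is orthogonal to $ww'$, whereas $\int ww'A\phi=\frac12$. Hence
\begin{equation}\label{L}
\cL:\cX_\phi\times\R\to\cX,\qquad\cL(z,\sigma)=z-A\big[(2W-\eps)z+\sigma\phi\big]
\end{equation}
is an isomorphism for $\eps=0$, and therefore for all small $\eps$.

\subsubsection{Oscillating tails}

\begin{lemma}\label{lem:tail}
For every sufficiently small $\eps>0$, there is a root $\lambda=\alpha+i\beta$ of $\lambda+\eps\sinh\lambda=0$ with $\alpha>2$, $\beta>\pi$ and $1+\eps\cosh\lambda\ne0$, and there are $\Gamma\ne0$ and $\alpha'>\alpha$, such that
\begin{equation}\label{tail}
W(x)=2\re\big(\Gamma e^{-\lambda x}\big)+O(e^{-\alpha'x})\qquad\text{as }x\to+\infty.
\end{equation}
This expansion may be differentiated.
\end{lemma}

\begin{proof}
\textit{The roots.} Let $\zeta=x+iy$ be a zero of $1+\eps\sinh\zeta/\zeta$ with $x\ge0$. Since $|\sinh\zeta/\zeta|\le\sinh x/x$, we have $x\ge x_0$, where $x_0>0$ solves $\eps\sinh x_0=x_0$. Note that $x_0\to\infty$ as $\eps\to0$. The real and imaginary parts of the equation are
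\[
x=-\eps\sinh x\cos y,\qquad y=-\eps\cosh x\sin y.
\]
They imply $|y|=\cosh x\,(\eps^2-x^2/\sinh^2x)^{1/2}$. The right side is an increasing bijection from $[x_0,\infty)$ to $[0,\infty)$, whose inverse we call $x(y)$. For $y\ge0$, the two equations are equivalent to
\[
x=x(y),\qquad y-\arctan\big(y\tanh x/x\big)\in\pi+2\pi\Z.
\]
The least solution $\beta$ lies in $(\pi,3\pi/2)$, and $\beta-\pi\le\beta/x_0$. Put $\alpha=x(\beta)$. Then $\lambda$ and $\bar\lambda$ are the only zeros in some strip $0\le\re\zeta\le\alpha'$ with $\alpha<\alpha'<3\alpha/2$. They are simple, because $1+\eps\cosh\lambda$ has imaginary part $\eps\sinh\alpha\sin\beta\ne0$. As $\eps\to0$, we have $\alpha\to\infty$, $\beta\to\pi$ and $\eps e^\alpha=O(\alpha)$.

\textit{The expansion.} The difference $z=W-w$ solves $z=A[(z-\eps)z+(2z-\eps)w]$. Thus $|z|\le C\eps A(|z|+w)$, and iteration gives
\[
|z|\le\sum_{j\ge1}(C\eps A)^jw.
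\]
In any $L^p$ norm applied to $e^{\gamma x}f$ with $\gamma\ge0$, the operator $A$ has norm at most $e^\gamma$. Since $\eps e^{3\alpha/4}\to0$, it follows that $W=O(e^{-3\alpha|x|/4})$ and
\begin{equation}\label{close}
\|e^{\alpha x/2}z\|_{L^2}=o(1)\,\|e^{\alpha x/2}w\|_{L^2}\qquad\text{as }\eps\to0.
\end{equation}
By \eqref{TW}, all derivatives of $W$ decay at the same rate as $W$. So $\Lambda(\zeta)=\int W^2e^{\zeta x}dx$ is analytic for $|\re\zeta|<3\alpha/2$ and decays rapidly in the imaginary direction, uniformly on closed substrips. Equation \eqref{TW} gives
\[
W(x)=\frac1{2\pi i}\int_{i\R}\frac{\sinh\zeta}{\zeta+\eps\sinh\zeta}\,\Lambda(\zeta)\,e^{-\zeta x}\,d\zeta.
\]
Moving the contour to $\re\zeta=\alpha'$ yields \eqref{tail}, with $\Gamma=-\Lambda(\lambda)\sinh\lambda/(1+\eps\cosh\lambda)$.

\textit{The coefficient does not vanish.} Let $\rho_\alpha$ be the probability density proportional to $w^2e^{\alpha x}$. By \eqref{close}, it suffices to show that $|\int e^{i\beta x}\rho_\alpha\,dx|$ stays away from zero as $\eps\to0$.

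Choose $x_\alpha$ with $\kappa(x_\alpha)=\alpha/3$. By Lemma~\ref{lem:w}(a), the logarithmic derivative $\alpha-2\kappa$ of $\rho_\alpha$ is decreasing. It is at least $\alpha/3$ for $x\le x_\alpha$, and at most $-\alpha/3$ for $x\ge x_\alpha+1$. The mass at distance greater than $r$ from $[x_\alpha,x_\alpha+1]$ is therefore at most $2e^{-\alpha r/3}$.

Suppose that the integral tends to zero along a sequence. A subsequence of the translates $\rho_\alpha(\cdot+x_\alpha)$ converges weakly to a probability measure on $[0,1]$ that annihilates $e^{i\pi x}$. The only such measure has mass $\frac12$ at each endpoint. But each translate is unimodal, so it is nonincreasing on $[\frac12,\infty)$ or nondecreasing on $(-\infty,\frac12]$. In the first case it gives $[\frac12,\frac34]$ at least as much mass as $[\frac78,\frac98]$, which is incompatible with the limit. The second case is symmetric.
\end{proof}

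\subsubsection{Construction of the fronts}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Fix $\eps>0$ so small that Lemma~\ref{lem:tail} applies, $\cL$ is invertible and $\int\phi W'\ne0$. Constants may now depend on $\eps$, and $o(\cdot)$ refers to $k\to\infty$, uniformly in all other indices. The function
\[
H(\ell)=2\eps\re\big[(1+\eps\cosh\lambda)\Gamma^2e^{-\lambda\ell}\big]
\]
is a nonzero multiple of $e^{-\alpha\ell}\sin\beta(\ell-L_0)$ for some $L_0$. Its zeros are $L_k=L_0+k\pi/\beta$. Put $L=L_k-1$ and $\delta=e^{-(\alpha-1)L}$.

\textit{Step 1: chains of solitary waves.} Let $I=\Z$ or $I=\{j\le0\}$. A \textit{chain} consists of corrections $z_j\in\cX_\phi$ with $\|z_j\|_\cX\le\delta$, for $j\in I$, and gaps $\ell_j\in[L,L+3]$, for $j,j+1\in I$. Define positions by $\xi_0=0$ and $\xi_{j+1}=\xi_j+\ell_j$, and midpoints by $m_j=\xi_j+\ell_j/2$. Set
\[
W_j=W(\cdot-\xi_j),\qquad\tilde z_j=z_j(\cdot-\xi_j),\qquad v=\sum_j(W_j+\tilde z_j).
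\]
We compare two chains through
\[
d_j=\max\big\{\|z_j-\hat z_j\|_\cX/\delta,\ |\ell_j-\hat\ell_j|\big\}\le3,\qquad\Delta_j=\sup_i2^{-|i-j|}d_i.
\]

Let $\Theta$ be smooth and nondecreasing, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. The functions $\chi_j=\Theta(\cdot-m_{j-1})-\Theta(\cdot-m_j)$ form a partition of unity, where the second term is omitted if $j$ is the last index. Define
\begin{equation}\label{N}
N=v^2-\sum_i(W_i^2+2W_i\tilde z_i)=\sum_{i\ne l}(W_i+\tilde z_i)(W_l+\tilde z_l)+\sum_i\tilde z_i^2,
\end{equation}
and $N_j=(\chi_jN)(\cdot+\xi_j)$. If a chain satisfies
\begin{equation}\label{local}
\cL(z_j,\sigma_j)=AN_j\qquad\text{for all }j\in I,
\end{equation}
then translating and summing these equations gives
\begin{equation}\label{forced}
v=Ap,\qquad p=v^2-\eps v+\sum_j\sigma_j\phi(\cdot-\xi_j).
\end{equation}
We will choose the gaps so that every $\sigma_j$ vanishes.

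\textit{Step 2: the interaction terms.} We claim that
\begin{equation}\label{Nest}
\|N_j\|_\cY=o(\delta),\qquad\|N_j-\hat N_j\|_\cY\le o(\delta)\,\Delta_j.
\end{equation}
On the support of $\chi_j$ we have $|x-\xi_j|\le|x-\xi_i|+2$ and $|x-\xi_i|\ge|i-j|L/2-1$ for every $i$. With $\nu=\max\{|i-j|,|l-j|\}$, this gives
\[
e^{|x-\xi_j|}\,e^{-|x-\xi_i|-|x-\xi_l|}\le Ce^{-\nu L/2}.
\]
By \eqref{tail}, $|W|+|W'|\le Ce^{-\alpha|x|}$. For $i\ne l$ we have $|x-\xi_i|+|x-\xi_l|\ge L$, so
\[
|W_iW_l|\le C\delta\,e^{-|x-\xi_i|-|x-\xi_l|}.
\]
Every other product in \eqref{N} contains a correction and obeys the same bound. Hence a product with $\nu\ge1$ contributes at most $C\delta e^{-\nu L/2}$ to $\|N_j\|_\cY$, and there are $O(\nu)$ such products. The only product with $\nu=0$ is $\tilde z_j^2$, which contributes at most $\delta^2$.

These bounds persist when one factor, or $\chi_j$, is differentiated. Along the line segment between two chains, $\xi_i-\xi_j$ changes by at most $\nu2^\nu\Delta_j$, and $z_i$ by at most $2^\nu\delta\Delta_j$. The edges of $\chi_j(\cdot+\xi_j)$ move by at most $\Delta_j$. Since $\sum_{\nu\ge1}\nu^22^\nu e^{-\nu L/2}=o(1)$, the claim follows.

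\textit{Step 3: the first integral in a gap.} Let $H_j$ be the value of \eqref{H} at $m_j$, computed with $p=v^2-\eps v$. It is a polynomial functional of $v$ on $[m_j-1,m_j+1]$. By \eqref{tail}, for $|s|\le1$,
\[
v(m_j+s)=y(s)+r_j(s),\qquad y(s)=4\re\big(\Gamma e^{-\lambda\ell_j/2}\cosh\lambda s\big).
\]
The remainder $r_j$ collects the errors in \eqref{tail}, the more distant waves, and the corrections. These are $O(e^{-\alpha'L/2})$, $O(e^{-3\alpha L/2})$ and $O(\delta e^{-L/2})$, respectively. Since $\alpha>2$, we get $r_j=o(e^{-\alpha L/2})$. As in Step 2, also $|r_j-\hat r_j|\le o(e^{-\alpha L/2})\Delta_j$. Both $y$ and $\partial y/\partial\ell_j$ are $O(e^{-\alpha L/2})$.

The quadratic part of \eqref{H}, evaluated on $y$, is
\[
\frac{\eps^2}2\int_{s-1}^sy(\tau)y(\tau+1)\,d\tau+\frac\eps2y(s)^2.
\]
It is independent of $s$, because $y=-\eps Ay$. So only the products of $e^{\lambda s}$ with $e^{-\lambda s}$, and their conjugates, survive. They sum to $H(\ell_j)$. Consequently
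\begin{equation}\label{Hest}
H_j=H(\ell_j)+\mathcal E_j,\qquad\mathcal E_j=o(e^{-\alpha L}),\qquad|\mathcal E_j-\hat{\mathcal E}_j|\le o(e^{-\alpha L})\,\Delta_j.
\end{equation}

\textit{Step 4: the fixed point.} Choose a target $\ell_j^*\in\{L_k,L_{k+1}\}$ for each gap. Then $|H'(\ell_j^*)|\ge e^{-\alpha L}/C$. There is $r\in(0,1]$, independent of $k$, such that $|H'(\ell)/H'(\ell_j^*)-1|\le\frac14$ for $|\ell-\ell_j^*|\le r$. The chains whose gaps lie in these intervals form a complete space with metric $\sup_jd_j$. On it, consider the map
\[
z_j\mapsto\text{first component of }\cL^{-1}AN_j,\qquad\ell_j\mapsto\ell_j-H_j/H'(\ell_j^*).
\]
By \eqref{Nest} and \eqref{Hest}, for large $k$ this map sends the space into itself, and the images of two chains satisfy
\begin{equation}\label{contract}
d_j^{\rm new}\le\tfrac14d_j+o(1)\Delta_j\le\tfrac12\Delta_j.
\end{equation}
There is thus a unique fixed point. It satisfies \eqref{local}, $H_j=0$ and $\ell_j=\ell_j^*+o(1)$.

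The forcing in \eqref{forced} vanishes near the midpoints. The function $\cH$ formed with this $p$ therefore equals $H_j=0$ at every $m_j$. If $I=\{j\le0\}$, it also tends to zero at $+\infty$. Integrating \eqref{Hprime} between consecutive points of this kind gives
\[
0=\sigma_j\int\phi(x-\xi_j)v'(x)\,dx=\sigma_j\Big(\int\phi W'+o(1)\Big).
\]
Hence all $\sigma_j$ vanish, and $v$ solves \eqref{TW}.

\textit{Step 5: the end states.} For $I=\Z$ and $\ell_j^*\equiv L_k$, the map commutes with the index shift. By uniqueness, the fixed point is independent of $j$. This gives a periodic solution $v_k$, with one copy of $W$ per period up to an error $o(1)$. We set $\varphi_k=u_++cv_k$. Uniqueness also shows that the targets $\ell_j^*\equiv L_{k+1}$ produce $v_{k+1}$.

For (b), take $I=\Z$, with $\ell_j^*=L_k$ for $j<0$ and $\ell_j^*=L_{k+1}$ for $j\ge0$. Compare this fixed point with the chain of $v_k$. The targets agree for $j<0$, so \eqref{contract} gives
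\begin{equation}\label{compare}
d_j\le\tfrac12\sup_i2^{-|i-j|}d_i\qquad\text{for }j<0.
\end{equation}
By induction on $n\ge0$, we obtain $d_j\le3\max\{2^j,2^{-n}\}$ for all $j$, and hence $d_j\le3\cdot2^j$. The gaps and corrections thus converge geometrically as $j\to-\infty$. It follows that $v$ converges exponentially to a translate of $v_k$. The same comparison with $v_{k+1}$ for $j\ge0$ gives the limit at $+\infty$.

For (a), take $I=\{j\le0\}$ and $\ell_j^*\equiv L_k$. Then $v=O(e^{-x})$ as $x\to+\infty$. Compare again with the chain of $v_k$, now setting $d_i=3$ for $i\ge0$. For $j<0$, the estimates of Steps 2 and 3 show that the additional waves $i\ge1$ change $N_j$ by $o(\delta)2^{j}$ and $H_j$ by $o(e^{-\alpha L})2^{j}$. So \eqref{compare} still holds, and the conclusion follows as before.
\end{proof}

\section{Non-uniqueness of Riemann problems}\label{sec:nonuni}

Let $u_\pm=\pm1$. For every $\eta$, the data \eqref{step} have the same macroscopic limit $\sgn x$. Simulations in \cite{S} nevertheless show a SS whose height depends on $\eta$, and \eqref{selection} predicts the levels $\pm|\eta|$. For a range of $\eta$, we can prove this without the modulation hypothesis. Set
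\[
U_\eta(\xi)=\sgn(\xi)\,\min\{1,\max\{|\eta|,|\xi|/2\}\}.
\]
For $0<|\eta|<1$, the function $U_\eta(x/t)$ is a weak solution of \eqref{burgers} that violates the Lax condition at $x=0$.

\begin{theorem}\label{thm:nonuni}
Let $u_\pm=\pm1$ and $3/5\le|\eta|<1$. The solution of \eqref{lattice}, \eqref{step} is global, $u_0(t)\equiv\eta$, and
\[
\sup_{t>0}\sum_n|u_n(t)-U_\eta(n/t)|^2<\infty.
\]
\end{theorem}

\begin{proof}
Solve \eqref{lattice} for $n\ge1$ with the boundary value $u_0\equiv\eta$, and set $u_{-n}=-u_n$ for $n\ge1$. Then $u_n^2$ is even in $n$, so \eqref{lattice} holds at every site, including $n=0$. By uniqueness, this is the solution with data \eqref{step}.

Take the reference \eqref{V} with $a=|\eta|$, so that $h\le1/5$, and let $E=\sum_{n\ge1}e_n$. Summing \eqref{rel} over $n\ge1$ leaves the boundary term $\frac12q_0q_1$. Since $q_0=a^2-\bar u_0^2\le0$ and $q_1\ge-1$, this term is at most $\frac12(\bar u_0^2-a^2)$. Conservation of mass for $V$ on $x<-\frac12$ gives
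\[
\int_0^\infty(\bar u_0^2-a^2)\,dt\le\int_{-\infty}^{-1/2}\big(V(x,0)-a\big)\,dx=\tfrac12(\sqrt{17}-1)\,h.
\]
The bound \eqref{E0} still applies, because all of its summands are nonnegative. Hence
\[
E(t)\le2(4-\pi)(1-h)h^2+B+\tfrac14(\sqrt{17}-1)\,h<0.055+0.044+0.157=0.256.
\]
This is below $\frac43a^3\ge0.288$. As in the proof of Theorem~\ref{thm:RW}, we conclude that $u_n>-\bar u_n$ for all $n\ge1$, and that $\sum_{n\ge1}v_n^2$ is uniformly bounded. Lemma~\ref{lem:ref} and the symmetry complete the proof.
\end{proof}

A single lattice site thus selects among a continuum of weak solutions of \eqref{burgers}, and the selection persists for all time. The first paragraph of the proof applies to every $\eta$. So whenever $u_0$ and $u_1$ converge to the values of a SS, with $u_\pm=\pm1$, the levels of that shock are $\pm|\eta|$.

\section{Conclusions and Future Challenges}\label{sec:concl-future}\label{sec:concl}

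We have proved an explicit part of the RW sector of the phase diagram in \cite{S}, and the non-uniqueness of the hydrodynamic limit. We have constructed the periodic-to-equilibrium and periodic-to-periodic fronts whose existence was left open there, and shown that $u_+=0$ is a sharp threshold for supersonic fronts. We have also identified the staggered mass as the quantity that selects the stationary shock.

The classification is not completely proved. The range $0.18<u_-/u_+<1/2$ lies beyond our energy bound. Theorem~\ref{thm:SS} depends on a modulation hypothesis that remains to be verified. We have no results on the US or on blow up.

For the fronts, the constant $\eps_0$ is not explicit and the periods are long. We do not show that the Riemann solution converges to any of them, and the front that it selects may have a shorter period. The linearization of \eqref{TW} at zero remains hyperbolic until $1+\eps\sin k/k$ acquires a real zero, at $\eps\approx4.6$. It would be worthwhile to continue the fronts up to this resonance, and to decide whether it accounts for the end of the TDSW sector reported in \cite{S} at $u_+\approx-0.724\,u_-$.

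\end{document}
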